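\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Co}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Du}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\mathfrak b}
\newcommand{\nil}{\mathfrak n}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Or}{\mathcal O}
\newcommand{\ov}{\overline}

\begin{document}

\title[Brauer loop varieties]{Singularities of Brauer loop varieties and link patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
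Let $E$ be the Brauer loop scheme of $N\times N$ complex matrices. Its irreducible components $E_\pi$ are indexed by link patterns on $N$ points with at most one fixed point. Knutson and Zinn-Justin conjectured that they are normal. We prove that every $E_\pi$ is normal and Cohen--Macaulay, for $N$ even or odd.

As an application we compute the multigraded Hilbert series of $E_\pi$ from its link pattern.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{1.1}
Let $G=GL_N(\Co)$, where $N\geq2$, and let $\g$ be the algebra of $N\times N$ matrices. Let $B\subset G$ and $\gb\subset\g$ consist of the upper triangular matrices, and $\nil\subset\gb$ of the strictly upper triangular ones. Write $N=2n+r$ with $r\in\{0,1\}$. The {\bf Brauer loop scheme} of Knutson and Zinn-Justin \cite[2.1]{KZ1} is
$$E:=\{(X,Y)\in\nil\times\g/\gb\ |\ X^2=0,\ XY+YX\in\gb\}.$$
We shall work with its preimage $\E\cong E\times\gb$ in $\nil\times\g$.

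\subsection{}\label{1.2}
An involution $\sigma\in S_N$ is drawn as a link pattern: we place $N$ points on a line and join $i<j$ by an arc $(i,j)$ when $\sigma(i)=j$. Call $\sigma$ {\bf complete} if it has $n$ arcs. Let $N_\sigma\in\nil$ have ones at the arcs of $\sigma$ and zeros elsewhere. By a theorem of Melnikov \cite{M}, the $N_\sigma$ form a system of representatives for the $B$-orbits of square-zero matrices in $\nil$. So $\E$ is the disjoint union of the strata
$$\E^\circ_\sigma:=\{(X,Y)\in\E\ |\ X\in B.N_\sigma\}.$$
For complete $\pi$ let $\E_\pi\cong E_\pi\times\gb$ be the closure of $\E_\pi^\circ$, with its reduced structure. The $E_\pi$ are the {\bf Brauer loop varieties}. They are the components of $E$ of top dimension \cite{KZ1}, and Rothbach \cite{Ro} showed that there are no other components.

\begin{ex}
For $N=4$ there are three complete patterns:
\begin{center}
\begin{picture}(300,40)
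\multiput(0,5)(20,0){4}{\circle*{3}}
\qbezier(0,5)(20,45)(40,5)\qbezier(20,5)(40,45)(60,5)
\multiput(120,5)(20,0){4}{\circle*{3}}
\qbezier(120,5)(150,55)(180,5)\qbezier(140,5)(150,28)(160,5)
\multiput(240,5)(20,0){4}{\circle*{3}}
\qbezier(240,5)(250,28)(260,5)\qbezier(280,5)(290,28)(300,5)
\end{picture}
\end{center}
The first gives the linear space $X_{12}=X_{23}=X_{34}=Y_{41}=0$. The second gives
$$X_{12}=X_{34}=0,\qquad {\rm rank}\begin{pmatrix}X_{13}&X_{23}&X_{24}\\ Y_{42}&-Y_{41}&Y_{31}\end{pmatrix}\leq1,$$
and the third gives a variety isomorphic to the second.
\end{ex}

\subsection{}\label{1.3}
Let us recall what is known about these varieties. By \cite{KZ1} their degrees are the stationary weights $d_\pi$ of the Brauer loop model of de Gier and Nienhuis. When $N=2n$ and every arc joins $[1,n]$ to $[n+1,N]$, the variety $E_\pi$ is, up to an affine space, a component of Knutson's upper-upper scheme \cite{Kn}. One of these components is a degeneration of the commuting variety.

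In \cite{KZ2}, where $N$ is taken even, Knutson and Zinn-Justin conjectured that all Brauer loop varieties are normal. The closest results known to us concern related varieties. The closures of the orbits $B.N_\sigma$, onto which the $E_\pi$ project, are normal \cite{BP}. The components of the Steinberg variety of the Grothendieck resolution are normal and Cohen--Macaulay \cite{BR}. Recently Sempliner and Yang \cite{SY} proved that the commuting scheme is normal and Cohen--Macaulay. These properties need not pass to a degeneration, so their theorem does not by itself cover even the component just mentioned.

\subsection{}\label{1.4}
In \ref{5.1} and \ref{5.2} we prove the conjecture in a stronger form.

\begin{thm}
For every $N$ and every complete $\pi\in S_N$ the Brauer loop variety $E_\pi$ is normal and Cohen--Macaulay.
\end{thm}

In \ref{5.3} we obtain the multigraded Hilbert series of $E_\pi$ from that of a linear space, by applying one explicit operator for each pair of arcs of $\pi$ that do not cross. This refines the multidegree computed in \cite{KZ1}. We make no claim about the other conjecture of \cite{KZ1,KZ2} on $E_\pi$, which proposes generators for its ideal.

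\subsection{}\label{1.5}
Let us explain the proof. Every complete pattern is obtained from a maximally crossing one by removing crossings one at a time; this is how the multidegrees are computed in \cite{KZ1}. We show that removing a crossing acts on the structure sheaf of $\E_\pi$ by a generator of the braid group action of Bezrukavnikov and Riche \cite{Ri,BR}. As in \cite{BR}, the Cohen--Macaulay property then follows from a vanishing theorem for a complex and for its dual.

The main work is to prove this vanishing, and to show that the resulting module is cyclic. For this we use patterns with arbitrarily many fixed points, and induct on the number of arcs (\ref{4.3}). The class of complexes in \ref{3.3} is modelled on the braid positivity of Bezrukavnikov and Mirkovi\'c \cite{BM}. The recursion in \ref{4.3} is a relative of the Knop--Sahi recursion \cite{Kp,Sa} and of the filtrations behind nonsymmetric Cauchy identities \cite{FKM}. Lemma \ref{3.4} is a coherent counterpart of the Verma filtration of the big projective module in category $\Or$.

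An index of notation follows Section 5.

\section{Strata of $\E$ and involutions}

\subsection{}\label{2.1}
On $\E$ put $z:=XY+YX$ and $t_i:=z_{ii}$. The functions $t_i$ are $B$-invariant. Let $\sigma$ have $k$ arcs. By \cite[Theorem 3 and its proof]{KZ1}, $\E^\circ_\sigma$ is a vector bundle over $B.N_\sigma$, of total dimension $N^2+k$.

Over $X=N_\sigma$ one has $t_i=t_j=Y_{ji}$ for an arc $(i,j)$, and $t_i=0$ for a fixed point $i$. These $k$ entries of $Y$ do not occur in the equations $z_{pq}=0$, $p>q$. This gives

\begin{lem}
Every fibre of $(t_1,\ldots,t_N):\E\to\Co^N$ has dimension at most $N^2$. Let $\pi$ be complete, and suppose that at some point of $\E$ one has $t_i=t_j$ for each arc $(i,j)$ of $\pi$, these $n$ values being distinct and nonzero. Then the point lies in $\E_\pi^\circ$.
\end{lem}

\subsection{}\label{2.2}
Call $\sigma=(a_1,b_1)\ldots(a_k,b_k)$ {\bf crossed} if $a_1<\ldots<a_k<b_1<\ldots<b_k$. For such $\sigma$ put
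$$\Lambda_\sigma:=\{(p,q)\ |\ p\leq a_j\ {\rm and}\ q\geq b_j\ {\rm for\ some}\ j\},$$
and let $\Lambda^\circ_\sigma$ be $\Lambda_\sigma$ without the $k$ corners $(a_j,b_j)$. Set
$$U_\sigma:=\{(X,Y)\ |\ X_{pq}=0\ {\rm for}\ (p,q)\notin\Lambda_\sigma,\quad Y_{qp}=0\ {\rm for}\ (p,q)\in\Lambda_\sigma^\circ\}.$$
This is a $B$-stable linear space of dimension $N^2+k$. It lies in $\E$. Indeed $X^2=0$, and for $A\in\nil$ the matrix $AX+XA$ is supported on $\Lambda^\circ_\sigma$, so ${\rm tr}(Az)=0$. On $U_\sigma$ one has $t_a=t_b=X_{ab}Y_{ba}$ for each arc $(a,b)$. Hence $U_\sigma=\E_\sigma$ if $k=n$.

When $k\leq n$ is fixed we write $j':=N-k+j$. Let $U_k$ be the space attached to $(1,1')\ldots(k,k')$. In terms of the standard flag $F$ it is given by
\begin{equation}\label{e:U}
XF_{j'}\subset F_j,\qquad YF_j\subset F_{j'}\qquad(0\leq j\leq k).
\end{equation}

\subsection{}\label{2.3}
The scheme $E$ has an automorphism that permutes the $t_i$ cyclically, and so rotates the link patterns \cite[1.1]{KZ1}. Thus for odd $N$ we may, and always will, assume that the fixed point of $\pi$ is $N$.

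Put $\pi_0:=(1,n+1)\ldots(n,2n)$, and let $s_i$ be the transposition of $i$ and $i+1$. Call $w\in S_{2n}\subset S_N$ {\bf admissible} if $w(n+1)<\ldots<w(2n)$ and $w(j)<w(n+j)$ for $j\leq n$. Then $\pi=w\pi_0w^{-1}$ for a unique admissible $w$, and we call $(w(j),w(n+j))$ the $j$-th arc.

For $c<d$, the only possible inversions of $w$ involving the $c$-th and $d$-th arcs are $(c,d)$ and $(d,n+c)$. The first occurs when the arcs are nested, and the second when they lie side by side. So each non-crossing pair of arcs accounts for exactly one inversion, and there are no others.

Fix a reduced expression $w=s_{i_l}\cdots s_{i_1}$, and put $w_m:=s_{i_m}\cdots s_{i_1}$ and $\pi_m:=w_m\pi_0w_m^{-1}$. Each step adds one inversion of $w$. Therefore we have

\begin{lem}
Every $w_m$ is admissible. The points $i_m$ and $i_m+1$ lie on two different arcs of $\pi_{m-1}$, and each pair of arcs occurs in this way for at most one $m$.
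\end{lem}

\section{Braid group action and positive complexes}

\subsection{}\label{3.1}
Let $\tg=G\times^B\gb$ be the variety of pairs $(z,F)$, where $z\in\g$ preserves the complete flag $F$. Its canonical bundle is trivial. Let $t_i$ be the eigenvalue of $z$ on $F_i/F_{i-1}$. Define line bundles
$$x_i:=(F_i/F_{i-1})^*,\qquad \omega_j:=x_1\cdots x_j,$$
so that $\omega_0$ and $\omega_N$ are trivial. A line bundle also stands for the functor of tensoring with it.

Let $S$ be a smooth variety. We work in $D^b{\rm Coh}(\tg\times S)$. All functors are derived, and the fibre of a morphism is its cone shifted by $[-1]$. We use base change for fibre products of smooth varieties over a smooth variety when they have the expected dimension; such products are Tor-independent.

Fix $i<N$. For flags $F,F'$ that agree except possibly at step $i$, put $\ov V=F_{i+1}/F_{i-1}$, $L=F_i/F_{i-1}$ and $L'=F_i'/F_{i-1}$. Let $\ov z$ be the endomorphism of $\ov V$ induced by $z$. In the $\Pj^1$-bundle of triples $(z,F,F')$ over $\tg$, let $Z_i$ be the zero scheme of
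\begin{equation}\label{e:Z}
\ov z-t_i:\ \ov V/L\longrightarrow\ov V/L'.
\end{equation}
An equivalent equation is $(\ov z-t_{i+1})L'=0$. The variety $Z_i$ is smooth and symmetric in $F,F'$. Its two projections $p,p':Z_i\to\tg$ are proper, and are isomorphisms where $\ov z$ is not scalar. Passing from $F$ to $F'$ exchanges $t_i$ and $t_{i+1}$. Put $T_i:=p'_*p^*$. By \cite[Section 1.3]{BR} (see also \cite{Ri}) one has

\begin{thm}
The $T_i$ are equivalences satisfying the braid relations. One has $x_i\cong T_ix_{i+1}T_i$, and $T_i$ commutes with the $s_i$-invariant monomials in the $x_j$. The same holds for sheaves graded with $z$ in degree $2$, after one and the same grading shift of every $T_i$.
\end{thm}

In \cite{BR} these relations are proved for $\mathfrak{sl}_N$, as isomorphisms of kernels. So the centre of $\g$ and the factor $S$ make no difference.

For a reduced expression $w=s_{j_1}\cdots s_{j_m}$ put
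$$T_w:=T_{j_1}\cdots T_{j_m},\qquad \ov T_w:=T_{j_1}^{-1}\cdots T_{j_m}^{-1}.$$
We shall use three further facts.
\begin{itemize}
\item[(i)] $T_i\Or\cong\Or$, because $p'$ is a proper birational map of smooth varieties.
\item[(ii)] If $\Du$ is Grothendieck duality, with any shift, then $\Du T_w\cong\ov T_w\Du$. Indeed $\Du T_i\Du=p'_*p^!$, and by the symmetry of $Z_i$ this is the right adjoint of $T_i$.
\item[(iii)] Let $\X\subset\tg\times S$ be an irreducible closed subvariety on which $\ov z$ is not always scalar. Then $D=p^{-1}(\X)$ is the Cartier divisor \eqref{e:Z} in a $\Pj^1$-bundle over $\X$, and $T_i\Or_\X=p'_*\Or_D$.
\end{itemize}

\subsection{}\label{3.2}
For an interval $I=[a,m]$ let $S_I$ be its group of permutations. Let $\mu_I:\tg\to\tg_I$ forget $F_a,\ldots,F_{m-1}$, where $\tg_I$ is the variety of matrices $z$ with a stable partial flag of the remaining type. Put $\Xi_I:=\mu_I^*\mu_{I*}$.

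If $s_i\in S_I$, then $\mu_Ip=\mu_Ip'$, and the projection formula gives $T_i\mu_I^*\cong\mu_I^*$ and $\mu_{I*}T_i\cong\mu_{I*}$. If $i,i+1\notin I$, then $Z_i$ is the base change, on either side, of the analogous correspondence on $\tg_I$. In this case $T_i$ commutes with $\Xi_I$.

For $I=[i,i+1]$ write $\Theta_i=\Xi_I$. Its kernel is the structure sheaf of the divisor $\ov zL'\subset L'$, which is the sum of $Z_i$ and the diagonal $L=L'$. The ideal of $Z_i$ restricts trivially to the diagonal. The ideal of the diagonal is $L\otimes(\ov V/L')^{-1}$, and $x_{i+1}T_ix_i^{-1}\cong T_i^{-1}$. So there are distinguished triangles
\begin{equation}\label{e:tri}
M\to\Theta_iM\to T_iM,\qquad T_i^{-1}M\to\Theta_iM\to M.
\end{equation}
In particular,
\begin{equation}\label{e:shift}
T_iM\cong M[1]\qquad{\rm if}\quad \mu_{[i,i+1]*}M=0.
\end{equation}
This applies to a line bundle on a $\Pj^1$-bundle formed by all choices of $F_i$, if it has degree $-1$ on the fibres.

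\subsection{}\label{3.3}
Let $D^{\leq0}$ be the class of complexes with no cohomology sheaves in positive degrees. Put
$$\D:=\{M\ |\ T_{j_1}\cdots T_{j_m}M\in D^{\leq0}\ {\rm for\ all}\ m\geq0\ {\rm and\ all}\ j_1,\ldots,j_m\}.$$
We call its members {\bf positive}. The class $\D$ contains $\Or$, and is closed under the $T_i$, extensions and $[1]$, hence under cones. For a class $\mathcal S$, let $\langle\mathcal S\rangle$ be the closure of $\mathcal S\cup\{0\}$ under extensions and $[1]$.

Call $v\in S_N$ {\bf $j$-minimal} if it is shortest in its coset $v(S_{[1,j]}\times S_{[j+1,N]})$.

\begin{lem}
If $v$ is $j$-minimal, then $\ov T_v\,\omega_j\cong v(\omega_j)\,T_v$, and this functor preserves $\D$. In particular $\omega_j\D\subset\D$.
\end{lem}

\begin{proof}
If $v<s_iv$ are both $j$-minimal, then the monomial $\theta=v(\omega_j)$ contains $x_i$ but not $x_{i+1}$. So $T_i^{-1}\theta\cong s_i(\theta)T_i$, and the isomorphism follows by induction on $v$.

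Let $\mathcal S$ consist of all $K=\ov T_v\omega_jM$, where $v$ is $j$-minimal and $M\in\D$. By the isomorphism, $\langle\mathcal S\rangle\subset D^{\leq0}$. It is enough to show that $T_iK\in\langle\mathcal S\rangle$. There are three cases.
\begin{itemize}
\item If $s_iv<v$, then $s_iv$ is $j$-minimal and $T_iK=\ov T_{s_iv}\omega_jM$.
\item If $s_iv>v$ is $j$-minimal, then $K$ and $T_i^{-1}K$ are in $\mathcal S$, and we apply \eqref{e:tri}.
\item Otherwise $s_iv=vs_e>v$ for some $e\neq j$. Then $T_i\ov T_v\cong\ov T_vT_e$, so $T_iK\cong\ov T_v\omega_jT_eM$.\qedhere
\end{itemize}
\end{proof}

\subsection{}\label{3.4}
The second triangle in \eqref{e:tri} extends to all intervals.

\begin{lem}
The fibre of the counit $\Xi_IM\to M$ lies in $\langle\,\ov T_uM\ |\ u\in S_I\rangle$.
\end{lem}

\begin{proof}
We use induction on the size of $I$; for one point there is nothing to prove. The argument takes place in $F_m/F_{a-1}$, so to simplify notation let $I=[1,m]$ and $J=[2,m]$. We show that the fibre of $\Xi_IM\to\Xi_JM$ is an iterated extension of the objects $T_{j-1}^{-1}\cdots T_1^{-1}\Xi_JM$, $2\leq j\leq m$. This suffices, since lengths add in the product $(s_{j-1}\cdots s_1)u$ for $u\in S_J$.

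Write $\ell$ for the line in the partial flag of $\tg_J$. In the projective bundle $\Pj(F_j)$ over $\tg$ consider
$$Q_j:=\{z\ell\subset\ell\},\qquad C_j:=\{(z-t_j)\ell=0\}.$$
They are the zero schemes of maps $\ell\to F_j/\ell$ and $\ell\to F_{j-1}$. Over a Schubert cell of dimension $e$ in $\Pj(F_j)$, the condition $z\ell\subset\ell$ amounts to $e$ independent linear equations on $z$. So $Q_j$ and $C_j$ have the expected dimension, namely $\dim\tg$.

We have $Q_m=\tg\times_{\tg_I}\tg_J$. By base change, $\Xi_IM\to\Xi_JM$ is obtained by applying the map of kernels $\Or_{Q_m}\to\Or_{Q_1}$ on $\tg\times\tg_J$ to $\mu_{J*}M$.

Locally choose a basis adapted to $F$ and a generator $v$ of $\ell$. With an extra variable $\theta$, the scheme $Q_j$ is cut out by the $j$ entries of $(z-\theta)v$, which form a regular sequence. The last entry is $(t_j-\theta)v_j$, and its two factors define $C_j$ and $Q_{j-1}$. Hence the ideal of $Q_{j-1}$ in $Q_j$ is
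$$K_j:=\ell\otimes x_j\otimes\Or_{C_j}.$$
Also $K_1=\Or_{Q_1}$. It remains to prove $T_j^{-1}K_j\cong K_{j+1}$, where $T_j$ acts on the factor $\tg$. Since $T_j^{-1}x_j\cong x_{j+1}T_j$, this means $T_j\Or_{C_j}\cong\Or_{C_{j+1}}$.

We may check this after embedding $\tg_J$ in the product of $\g$ with a partial flag variety. Let $P$ be the pullback of $\Pj(F_j)$ to $Z_j$, and put $\theta=t_j(F)=t_{j+1}(F')$. Then $p^*\Or_{C_j}$ is the Koszul complex on $P$ of $z-\theta:\ell\to F_{j-1}$. Forgetting $F_j$ maps $P$ to
$$P':=\{(z,F',\ell)\ |\ \ell\subset F_{j+1},\ (z-\theta)\ell\subset F_{j-1}\}.$$
Put $\varphi=\ov z-\theta\in{\rm Hom}(\ov V,L')$, and let $\ov v$ be the image of $v$ in $\ov V$. Then $P'$ is the hypersurface $\varphi(\ov v)=0$, and $P$ parametrizes lines $L$ with $\ov v\in L\subset\ker\varphi$. Up to smooth base change, $P\to P'$ is the small resolution of the three-dimensional quadric cone. So $\Or_P$ pushes forward to $\Or_{P'}$. By the projection formula our Koszul complex pushes forward to the Koszul complex of the same map on $P'$, which resolves $\Or_{C_{j+1}}$.
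\end{proof}

\section{Crossed patterns in terms of braids}

\subsection{}\label{4.1}
From now on $S=\g\times\g$. We embed $\E$ in $\gb\times S$ by $(X,Y)\mapsto(z,X,Y)$. For a closed $B$-stable subvariety $U\subset\E$ let $[U]$ be the structure sheaf of $G\times^BU\subset\tg\times S$. Put $\A_k:=[U_k]$. When we apply \ref{3.1}(iii) to such sheaves, $G$-equivariance allows us to take for $F'$ the standard flag.

We begin by moving the end of an arc past a fixed point. Note that for an arc $(a,b)$ of a crossed $\sigma$, the entry $X_{ab}$ is a section of $x_a^{-1}x_b[U_\sigma]$.

\begin{lem}
Let $(a,b)$ be an arc of a crossed pattern $\sigma$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $b_j=N-k+j$ for all $j$, $a=i$, and $i+1$ is a fixed point;
\item[(ii)] $a_j=j$ for all $j$, $b=i+1$, and $i$ is a fixed point.
\end{itemize}
Then $T_i(x_a^{-1}x_b[U_\sigma])\cong[U_{s_i\sigma s_i}]$, and $T_i$ acts by $[1]$ on $x_a^{-1}x_b[U_\sigma\cap\{X_{ab}=0\}]$.
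\end{lem}

\begin{proof}
Transposition in the antidiagonal exchanges the two cases, so we treat (i). Put $\sigma'=s_i\sigma s_i$. Then
$$\Lambda_{\sigma'}=\Lambda_\sigma\cup\{(i+1,b)\},\qquad\Lambda_{\sigma'}^\circ=\Lambda_\sigma^\circ\cup\{(i,b)\}.$$
The conditions defining the space $U^+=U_\sigma+U_{\sigma'}$ do not involve $F_i$. On $U^+$ we have $\ov z=v\varphi$, where $v$ is the column $(X_{ib},X_{i+1,b})$ and $\varphi$ is the row $(Y_{bi},Y_{b,i+1})$. Inside $U^+$, the space $U_\sigma$ for the flag $F$ is given by $v\in L$. The space $U_{\sigma'}$ for the flag $F'$ is given by $\varphi(L')=0$.

As $t_{i+1}=0$ on $U_\sigma$, the divisor $D$ has equation $v\varphi(L')=0$. So $D=D_1+D_2$, where $D_1=\{\varphi(L')=0\}$ and $D_2=\{v=0\}$. Moreover $\Or(D_2)=x_i^{-1}x_b$. Consider
$$0\to\Or_{D_1}\to\Or_D(D_2)\to\Or_{D_2}(D_2)\to0.$$
On $D_2$ the line $L$ is arbitrary and $x_i^{-1}$ has degree $-1$, so the last term has zero direct image. The map $D_1\to U_{\sigma'}$ is the blow-up of the linear subspace $v=0$. This proves the first claim. The second follows from \eqref{e:shift}, since $U_\sigma\cap\{X_{ab}=0\}$ is the subspace $v=0$ of $U^+$.
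\end{proof}

\subsection{}\label{4.2}
Two neighbouring arcs of $(1,1')\ldots(k,k')$ can be uncrossed at either end, with the same result.

\begin{lem}
For $1\leq i<k$, both $T_i\A_k$ and $T_{i'}\A_k$ are the structure sheaf of one and the same subvariety.
\end{lem}

\begin{proof}
Drop the two conditions with $j=i$ from \eqref{e:U}, and put $\ov V'=F_{i'+1}/F_{i'-1}$. On the resulting linear space $X$ and $Y$ induce arbitrary maps $\xi:\ov V'\to\ov V$ and $\eta:\ov V\to\ov V'$. The matrix $z$ induces $\xi\eta$ on $\ov V$ and $\eta\xi$ on $\ov V'$.

Let us compute $T_i\A_k$. The two dropped conditions say that the vectors $u_1=(\xi_{11},\xi_{21})$ and $u_2=(\eta_{22},-\eta_{21})$ lie in $L$. Then $t_i=(\eta\xi)_{11}$. Equation \eqref{e:Z} says that the second row of $\xi\eta-t_i$ vanishes, that is,
$$\eta_{11}u_1=\xi_{22}u_2.$$
Thus $D$ is locally the product of a three-dimensional quadric cone with a smooth variety. It maps properly and birationally onto
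$$\Gamma=\left\{{\rm rank}\begin{pmatrix}\xi_{11}&\xi_{21}&\xi_{22}\\ \eta_{22}&-\eta_{21}&\eta_{11}\end{pmatrix}\leq1\right\}.$$
Both varieties have rational singularities, so $T_i\A_k=[\Gamma]$. The computation of $T_{i'}\A_k$ is the same with $\xi$ and $\eta$ exchanged. This exchange permutes the three minors defining $\Gamma$, up to sign.
\end{proof}

\subsection{}\label{4.3}
We come to the key step. For $0\leq k\leq n$ let $\Delta_k$ be $T_w$ for the longest $w\in S_{[1,k]}$, and put
$$\lambda_k:=\omega_k\omega_{k+1}\cdots\omega_{N-k},\qquad M_k:=\lambda_k^{-1}\Delta_k^{-1}\A_k.$$

\begin{prop}
Every $M_k$ is positive. Hence $\ov T_u\A_k\in\lambda_k\D$ for all $u\in S_{[1,k]}$.
\end{prop}

\begin{proof}
The second claim follows from the first, since $\ov T_u\Delta_k$ is a product of functors $T_i$ that commute with $\lambda_k$.

We use induction on $k$. The space $U_0=0\times\g$ is $G$-stable, and $\lambda_0^{-1}$ has degree $-1$ on the line of choices of any $F_i$. By \eqref{e:shift} each $T_i$ acts on $M_0$ by $[1]$, so $M_0\in\D$.

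Let $k\geq1$. Introduce the commuting functors
$$\alpha:=T_{k-1}^{-1}\cdots T_1^{-1}x_1,\qquad
\beta:=x_{1'}^{-1}T_{1'}\cdots T_{N-1}\cong T_{1'}^{-1}\cdots T_{N-1}^{-1}x_N^{-1}.$$
They commute with $\lambda_k$. They preserve $\D$ by Lemma \ref{3.3}, as $x_1=\omega_1$ and $x_N^{-1}=\omega_{N-1}$. Each of $\alpha$ and $\beta^{-1}$ is the standard element of length zero in an extended affine braid group of $GL_k$. Therefore
$$\alpha^k\cong x_1\cdots x_k=\omega_k,\qquad \beta^k\cong(x_{1'}\cdots x_N)^{-1}=\omega_{N-k}.$$

Let $\Delta'$ correspond to the longest element of $S_{[2,k]}$. It commutes with $x_1$, and
$$\Delta_k=T_{k-1}\cdots T_1\Delta'=\Delta'T_1\cdots T_{k-1}=\Delta_{k-1}T_{k-1}\cdots T_1.$$
Together with $\alpha T_1^{-1}\cdots T_{k-1}^{-1}\cong x_k$, this gives
\begin{equation}\label{e:al}
\Delta_k^{-1}x_1T_1^{-1}\cdots T_{k-1}^{-1}\cong\alpha\Delta_k^{-1}\cong x_k\Delta_{k-1}^{-1}.
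\end{equation}

Erase the first arc, that is, put $\sigma=(2,2')\ldots(k,k')$. Then $U_\sigma$ is the hyperplane $X_{11'}=0$ in $U_k$, so we have an exact sequence
\begin{equation}\label{e:seq}
0\to x_1x_{1'}^{-1}\A_k\to\A_k\to[U_\sigma]\to0.
\end{equation}
We apply $\lambda_k^{-1}\Delta_k^{-1}$ and identify the outer terms.

The pattern of $U_{k-1}$ is $(1,2')\ldots(k-1,k')$. We get $\sigma$ from it by applying Lemma \ref{4.1}(i) for $i=k-1,\ldots,1$. Since $T_ix_i^{-1}\cong x_{i+1}^{-1}T_i^{-1}$, we find
$$[U_\sigma]\cong\prod_{j=2}^k(x_j^{-1}x_{j'})\,T_1^{-1}\cdots T_{k-1}^{-1}\A_{k-1}
=\omega_k^{-1}\omega_{N-k+1}^{-1}\,x_1T_1^{-1}\cdots T_{k-1}^{-1}\A_{k-1}.$$
By \eqref{e:al}, $\Delta_k^{-1}[U_\sigma]\cong\omega_{k-1}^{-1}\omega_{N-k+1}^{-1}\Delta_{k-1}^{-1}\A_{k-1}$. So the right term becomes $M_{k-1}$.

Repeated use of Lemma \ref{4.2} gives $T_{1'}\cdots T_{N-1}\A_k\cong T_{k-1}\cdots T_1\A_k$. Hence
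$$x_1x_{1'}^{-1}\A_k\cong x_1T_1^{-1}\cdots T_{k-1}^{-1}\,\beta\A_k.$$
By \eqref{e:al} the left term becomes $\alpha\beta M_k$.

Now give the entries of $X$ and $z$ degree $2$, and those of $Y$ degree $0$. Let $\{d\}$ raise degrees by $d$. The identification of the left term respects this grading, and so do the formulas for $\alpha^k$ and $\beta^k$. Thus \eqref{e:seq} yields a graded morphism $\alpha\beta M_k\{2\}\to M_k$, whose cone is positive by induction. Iterating it $km$ times, we get a graded morphism
$$(\omega_k\omega_{N-k})^mM_k\{2km\}\longrightarrow M_k.$$
Its cone is positive, because $\alpha\beta$ preserves $\D$.

Let $T$ be any product of the $T_i$, and let $e>0$. Then $H^e(TM_k)$ is a quotient of
$$H^e\bigl(T(\omega_k\omega_{N-k})^mM_k\bigr)\{2km\}.$$
Regard these as graded quasi-coherent sheaves on $G/B$. The sheaf $\A_k$ lives in degrees $\geq0$. Twisting by the $x_j$ does not change a lower bound for the degrees. By the two-term resolution of $\Or_{Z_i}$ coming from \eqref{e:Z}, each of $T_i$ and $T_i^{-1}\cong x_{i+1}T_ix_i^{-1}$ lowers such a bound by at most a constant. So the displayed sheaf lives in degrees $\geq2km-C$, with $C$ independent of $m$. Letting $m$ grow, we get $H^e(TM_k)=0$.
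\end{proof}

\subsection{}\label{4.4}
We also need the global sections of $\A_n$.

\begin{lem}
The restriction map $H^0(\tg\times S,\Or)\to H^0(\tg\times S,\A_n)$ is surjective.
\end{lem}

\begin{proof}
Let $\mathcal N\subset\g$ be the variety of square-zero matrices. It is the closure of the conjugacy class of those of rank $n$, and it is normal by \cite{KP}. On $\mathcal N\times\g$ write $\det(\theta-XY)=\theta^{N-n}\chi(\theta)$. Define $W\subset\mathcal N\times\g\times\Co^n$ by
$$\chi(\theta)=(\theta-t_1)\cdots(\theta-t_n).$$
The scheme $W$ is finite and flat over $\mathcal N\times\g$, so it satisfies Serre's condition $S_2$.

If $X$ has rank $n$, then $\chi$ is the characteristic polynomial of $XY|_{{\rm im}X}$, and $Y\mapsto XY|_{{\rm im}X}$ maps $\g$ onto ${\rm End}({\rm im}X)$. Where this endomorphism is regular, $\chi$ is a smooth map, and so $W$ is smooth. The remaining locus has codimension at least $2$. Indeed, nilpotent classes have even dimension, and the non-regular endomorphisms have codimension at least $3$. Thus $W$ is normal.

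By \eqref{e:U}, $(X,Y,t_1,\ldots,t_n)$ defines a proper map $G\times^BU_n\to W$. It is bijective over the dense open set where $t_1,\ldots,t_n$ are distinct and nonzero. Indeed, there $F_j$ $(j\leq n)$ must be the sum of the eigenspaces of $XY$ for $t_1,\ldots,t_j$, while $F_{j'}=X^{-1}(F_j)$; and this flag does satisfy \eqref{e:U}. So the map is birational, and $H^0(\A_n)=\Co[W]$. This ring is generated by the $t_j$ and the entries of $X$ and $Y$.
\end{proof}

\subsection{}\label{4.5}
Call $M$ {\bf positively cyclic} if there is a morphism $\Or\to M$ with positive fibre. Then $M$ is positive and its cohomology sheaf $H^0(M)$ is a quotient of $\Or$. By \ref{3.1}(i) the $T_i$ preserve this property.

\begin{prop}
The sheaf $\A_n$ is positively cyclic.
\end{prop}

\begin{proof}
Put $\A'=\Xi_{[1,n]}\A_n$. By Lemma \ref{3.4} and Proposition \ref{4.3}, both $\A'$ and the fibre of $\A'\to\A_n$ lie in $\lambda_n\D\subset\D$. For $i<n$, \ref{3.2} and Lemma \ref{4.2} give
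$$T_i\A'\cong\A',\qquad T_{i'}\A'\cong\Xi_{[1,n]}T_{i'}\A_n\cong\Xi_{[1,n]}T_i\A_n\cong\A'.$$

Any $w\in S_N$ is a product $v_1v_2u$ in which lengths add, where $u\in S_{[1,n]}\times S_{[1',N]}$ and $v_1$ is $n$-minimal. Here $v_2=1$ if $r=0$, and $v_2\in S_{[n+1,N]}$ is $(n+1)$-minimal if $r=1$. Since $\lambda_n=\omega_n\omega_{n+1}^r$, Lemma \ref{3.3} gives
\begin{equation}\label{e:two}
\ov T_{v_1}\ov T_{v_2}\lambda_n\D=(\ov T_{v_1}\omega_n)(\ov T_{v_2}\omega_{n+1}^r)\D\subset\D.
\end{equation}
So $\ov T_w\A'\in\D$ for all $w\in S_N$.

Let $\mu=\mu_{[1,N]}$ and $R=\mu_*\A'$. By Lemma \ref{3.4} again, $\mu^*R$ is positive, and the composite $\mu^*R\to\A'\to\A_n$ has positive fibre. As $\mu$ is surjective, $R$ has no cohomology in positive degrees. It lives on the affine variety $\g\times S$, so $H^0(\mu^*R)$ is generated by the images of morphisms $\Or\to\mu^*R$.

Let $T$ be any product of the $T_i$. The morphism $\mu^*R\cong T\mu^*R\to T\A_n$ is surjective on $H^0$. Hence $H^0(T\A_n)$ is generated by the images of morphisms $\Or\cong T\Or\to T\A_n$. Since $T$ is an equivalence, each of them comes from a morphism $\Or\to\A_n$. By Lemma \ref{4.4} the latter factors through the restriction map $\varepsilon:\Or\to\A_n$. Thus $T(\varepsilon)$ is surjective on $H^0$. Its source and target lie in $D^{\leq0}$, and so does its fibre.
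\end{proof}

\subsection{}\label{4.6}
Put $\B:=[\E_{\pi_0}]$. Let $h$ be the codimension of $G\times^B\E_{\pi_0}$ in $\tg\times S$, and normalize duality by $\Du:=R\mathcal Hom(-,\Or)[h]$. The results of this section combine as follows.

\begin{prop}
If $w$ is admissible, then $T_w\B$ is positively cyclic and $\Du T_w\B\in D^{\leq0}$.
\end{prop}

\begin{proof}
The dual $\Du\A_n$ is the canonical bundle of $G\times^BU_n$. With $\Lambda$ and $\Lambda^\circ$ the sets defining $U_n$, this bundle is
$$\prod_{p<q}x_p^{-1}x_q\prod_{(p,q)\in\Lambda}x_px_q^{-1}\prod_{(p,q)\in\Lambda^\circ}x_px_q^{-1}.$$
For $p\leq n$ the exponent of $x_p$ is $(2p-1-N)+(n-p+1)+(n-p)=-r$. Symmetrically it is $r$ for $p>N-n$, and it is $0$ for the middle index when $r=1$. So $\Du\A_n\cong\lambda_n^{-r}\A_n$.

Put $v_2=1$ if $r=0$, and $v_2=s_{2n}\cdots s_{n+1}$ if $r=1$. We claim that $\B$ is positively cyclic and that
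\begin{equation}\label{e:B}
\B\cong T_{v_2}\lambda_n^{-r}\A_n.
\end{equation}
For $r=0$ we have $\B=\A_n$, and this is Proposition \ref{4.5}.

Let $r=1$. For $0\leq j\leq n$ let $\sigma_j$ be the complete crossed pattern with fixed point $n+1+j$, and put $\B_j=[U_{\sigma_j}]$. Then $\B_0=\A_n$ and $\B_n=\B$. Put $\kappa_j=x_j^{-1}x_{n+1+j}$. Lemma \ref{4.1}(ii) gives $\B_j\cong T_{n+j}\kappa_j\B_{j-1}$, and hence
$$\kappa_j\B_{j-1}\cong T_{n+j-1}\cdots T_{n+1}\,\kappa_1\cdots\kappa_j\A_n.$$
As $\kappa_1\cdots\kappa_n=\lambda_n^{-1}$, this proves \eqref{e:B}.

Next take the $(n-j)$-minimal $y\in S_{[1,n]}$ with $y(\omega_{n-j})=x_{j+1}\cdots x_n$. By Lemma \ref{3.3},
$$\kappa_1\cdots\kappa_j\A_n=\omega_{n+1+j}\,x_{j+1}\cdots x_n\,\Delta_nM_n
\cong\omega_{n+1+j}\,(\ov T_y\omega_{n-j})(T_y^{-1}\Delta_n)M_n\in\D.$$
So $\kappa_j\B_{j-1}$ is positive. Suppose that $\B_{j-1}$ is positively cyclic. Then the cokernel $K$ of the injection $X_{j,n+1+j}:\B_{j-1}\to\kappa_j\B_{j-1}$ is positive. Applying $T_{n+j}$ and Lemma \ref{4.1}(ii), we get a triangle
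$$T_{n+j}\B_{j-1}\to\B_j\to K[1].$$
The first term is positively cyclic and the first arrow has positive fibre $K$. So $\B_j$ is positively cyclic, and the claim follows by induction.

It follows that $T_w\B$ is positively cyclic. An admissible $w$ equals $v_1u$, where $v_1$ is $n$-minimal and $u\in S_{[1,n]}$. By \eqref{e:B} and \ref{3.1}(ii),
$$\Du T_w\B\cong\ov T_w\ov T_{v_2}\A_n\cong\ov T_{v_1}\ov T_{v_2}\ov T_u\A_n.$$
This is positive by Proposition \ref{4.3} and \eqref{e:two}.
\end{proof}

\section{Singularities and Hilbert series of Brauer loop varieties}

\subsection{}\label{5.1}
Let $\pi$, $w_m$ and $\pi_m$ be as in \ref{2.3}, and put $\X_m:=G\times^B\E_{\pi_m}$. Define $\tau=(\tau_1,\ldots,\tau_n):\X_m\to\Co^n$ by letting $\tau_j$ be the common value of $t$ at the two ends of the $j$-th arc.

\begin{thm}
One has $T_{w_m}\B\cong[\E_{\pi_m}]$, and $\E_{\pi_m}$ is Cohen--Macaulay. In particular $E_\pi$ is Cohen--Macaulay.
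\end{thm}

\begin{proof}
For $m=0$ the variety is a linear space. Let $m\geq1$, and put $i=i_m$ and $R=T_{w_m}\B$. By induction $R\cong T_i\Or_{\X_{m-1}}$. By Lemma \ref{2.3}, $t_i\neq t_{i+1}$ generically on $\X_{m-1}$. So $R\cong p'_*\Or_D$ as in \ref{3.1}(iii). Since $\dim D=\dim\X_{m-1}$, the support of $R$ has codimension at least $h$.

If a complex in $D^{\leq0}$ has support of codimension at least $h$, then its dual has no cohomology in negative degrees. By Proposition \ref{4.6} this applies both to $R$ and to $\Du R$, so both are sheaves. This says that $R$ is a Cohen--Macaulay sheaf of pure codimension $h$. By the same proposition $R$ is a quotient of $\Or$. So $R\cong\Or_\X$ for a Cohen--Macaulay subscheme $\X$ of pure codimension $h$. Its support is $G$-stable.

It remains to identify $\X$. Since $(i,i+1)$ is not an arc of $\pi_{m-1}$, we have $XF_{i+1}\subset F_{i-1}$ on $\X_{m-1}$. So $X$ is strictly triangular for $F'$ too, and $p'(D)\subset G\times^B\E$. As $t_i$ and $t_{i+1}$ are exchanged, on $p'(D)$ the values of $t$ agree at the ends of each arc of $\pi_m$. Thus $\tau$ is defined on the support of $\X$.

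Each component of $\X$ has dimension $\dim G/B+N^2+n$. By the first part of Lemma \ref{2.1} it dominates $\Co^n$, and by the second part it equals $\X_m$. Where $t_i\neq t_{i+1}$, the maps $p$ and $p'$ are isomorphisms, so $\X$ is generically reduced. Being Cohen--Macaulay, it is reduced. Hence $\X=\X_m$.
\end{proof}

\begin{rem}
The $\Or_{\X_m}$-algebra $p'_*\Or_D$ is free of rank one as a module, so it is generated by $1$. Thus $p'_*\Or_D=\Or_{\X_m}$ as sheaves of rings, and the higher direct images vanish.
\end{rem}

\subsection{}\label{5.2}
We can now prove the conjecture of Knutson and Zinn-Justin.

\begin{thm}
The variety $E_\pi$ is normal.
\end{thm}

\begin{proof}
It is enough to show that $\X_l$ is normal, and by Theorem \ref{5.1} we may ignore a closed subset of codimension $2$.

Let $\Omega_0\subset\Co^n$ be the set where the $\tau_j$ are distinct. For $c<d$ let $\Omega_{cd}$ be the set where they are nonzero and distinct, except that $\tau_c=\tau_d$ is allowed. The complement of the union of these open sets has codimension at least $2$. By Lemma \ref{2.1} so does its preimage in $\X_l$.

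The correspondence $\X_{m-1}\leftarrow D\rightarrow\X_m$ commutes with $z$ and $\tau$. It is an isomorphism wherever the two arcs involved in step $m$ have different values of $\tau$. So over $\Omega_0$ the variety $\X_l$ is isomorphic to $\X_0$, which is smooth.

Now restrict all varieties to $\Omega_{cd}$. By Lemma \ref{2.3}, every step is an isomorphism except at most one, say step $m$. If there is no such step we are done. Otherwise $\X_{m-1}\cong\X_0$ and $\X_m\cong\X_l$. By Remark \ref{5.1} it suffices to prove that the divisor $D$ of step $m$ is normal.

On the linear space $\E_{\pi_0}$ one has $\tau_j=X_{j,n+j}Y_{n+j,j}$. So $f=\tau_c-\tau_d$ has nowhere vanishing differential, and its zero locus is irreducible. This locus contains points at which $z$ is regular. Indeed, take
$$X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}A&0\\ C&0\end{pmatrix},\qquad{\rm so\ that}\quad z=\begin{pmatrix}C&A\\0&C\end{pmatrix},$$
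with blocks of size $n$, adding a zero row and column if $r=1$. Choose $C$ upper triangular with diagonal $\tau$ and ones on the superdiagonal, and let $A_{n1}=1$. The $2n\times2n$ matrix $z$ is then triangular with nonzero superdiagonal entries, hence regular. It stays regular after adding the zero row and column, since all $\tau_j\neq0$. A regular matrix preserves only finitely many flags, so $\ov z$ is not scalar at the corresponding points of $\X_{m-1}$.

Locally on $\X_{m-1}$ write
$$\ov z-t_{i+1}=\pm\begin{pmatrix}f&g\\0&0\end{pmatrix},\qquad i=i_m.$$
By what we have just shown, the locus $f=g=0$ has codimension at least $2$. In $\X_{m-1}\times\Pj^1$ the hypersurface $D$ has equation $f\gamma+g\delta=0$. It can be singular only where $f=g=0$ and $\gamma\,df+\delta\,dg=0$. Since $df\neq0$, this leaves at most one point $(\gamma:\delta)$ over each point of $f=g=0$. So $D$ is a hypersurface in a smooth variety that is regular in codimension one, and hence it is normal.
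\end{proof}

\subsection{}\label{5.3}
Finally we compute the Hilbert series. Give $X_{pq}$ the weight $a\,u_p/u_q$ and $Y_{pq}$ the weight $b\,u_p/u_q$. Let $H(\,\cdot\,)$ denote the character of a coordinate ring. It is a power series in $a,b$ whose coefficients are Laurent polynomials in $u_1,\ldots,u_N$. Define operators
$$\partial_if:=\frac{u_if-u_{i+1}\,s_if}{u_i-u_{i+1}},\qquad
\mathsf T_if:=\partial_if-ab\,u_{i+1}\,\partial_i(u_{i+1}^{-1}f).$$

\begin{cor}
Let $\pi=w\pi_0w^{-1}$, where $w=s_{i_l}\cdots s_{i_1}$ is admissible and the expression is reduced. Then
$$H(E_\pi)=\prod_{p\leq q}\Bigl(1-b\frac{u_p}{u_q}\Bigr)\cdot
\mathsf T_{i_l}\cdots\mathsf T_{i_1}\Biggl(\prod_{(p,q)\in\Lambda_{\pi_0}}\Bigl(1-a\frac{u_p}{u_q}\Bigr)^{-1}
\prod_{(p,q)\notin\Lambda^\circ_{\pi_0}}\Bigl(1-b\frac{u_q}{u_p}\Bigr)^{-1}\Biggr).$$
The ordinary Hilbert series of $E_\pi$ is $h_\pi(\zeta)/(1-\zeta)^{\lfloor N^2/2\rfloor}$, where $h_\pi$ is a polynomial with nonnegative integer coefficients whose sum is the Brauer loop weight $d_\pi$.
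\end{cor}

\begin{proof}
The expression in the large brackets is $H(\E_{\pi_0})$, by \ref{2.2}. By Remark \ref{5.1}, $H(\E_{\pi_m})$ is the Euler characteristic of $\Or_D$, where we take for $F'$ the standard flag. This $D$ is a divisor in a homogeneous bundle over $\Pj^1$ with fibre $\E_{\pi_{m-1}}$. By \eqref{e:Z} its ideal is $(\ov V/L)\otimes(\ov V/L')^{-1}$, placed in weight $ab$. A homogeneous vector bundle on $\Pj^1$ whose fibre has character $f$ has Euler characteristic $\partial_if$. Hence $H(\E_{\pi_m})=\mathsf T_{i_m}H(\E_{\pi_{m-1}})$. The first product removes the factor $\gb$ from $\E_\pi$.

The last statement follows from Theorem \ref{5.1} and the equality $\deg E_\pi=d_\pi$ of \cite{KZ1}.
\end{proof}

For the three patterns of Example \ref{1.2} the polynomials $h_\pi$ are $1$, $1+2\zeta$ and $1+2\zeta$.

\bigskip
\centerline{INDEX OF NOTATION}
\bigskip

\begin{tabular}{ll}
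\ref{1.1}&$G,\ B,\ \g,\ \gb,\ \nil,\ n,\ r,\ E,\ \E$\\
\ref{1.2}&complete, $N_\sigma,\ \E_\sigma^\circ,\ \E_\pi,\ E_\pi$\\
\ref{2.1}&$z,\ t_i$\\
\ref{2.2}&crossed, $\Lambda_\sigma,\ \Lambda_\sigma^\circ,\ U_\sigma,\ j',\ U_k$\\
\ref{2.3}&admissible, $s_i,\ \pi_0,\ w_m,\ \pi_m$\\
\ref{3.1}&$\tg,\ x_i,\ \omega_j,\ \ov V,\ L,\ L',\ \ov z,\ Z_i,\ T_i,\ T_w,\ \ov T_w,\ D$\\
\ref{3.2}&$S_I,\ \mu_I,\ \Xi_I,\ \Theta_i$\\
\ref{3.3}&positive, $j$-minimal, $D^{\leq0},\ \D,\ \langle\mathcal S\rangle$\\
\ref{4.1}&$[U],\ \A_k$\\
\ref{4.3}&$\Delta_k,\ \lambda_k,\ M_k$\\
\ref{4.5}&positively cyclic\\
\ref{4.6}&$\B,\ h,\ \Du$\\
\ref{5.1}&$\X_m,\ \tau$
\end{tabular}

\end{document}
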